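# Computing finite test sets of macro languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every language has a finite subset that suffices for testing whether two morphisms agree on the whole language. We show that such a subset can be computed for every inside-out macro grammar, so morphism equivalence on these languages is decidable. The proof rests on two structural results. First, if a word equation with $n$ occurrences of $x$ on the left and $n$ occurrences of $y$ on the right has infinitely many solutions, then all but $C(n)$ of them solve it in the same way. Second, once finitely many words are set aside, morphisms cannot tell whether a macro grammar copies the result of a call or derives each copy afresh. One level higher in the inside-out hierarchy, morphism equivalence is undecidable and test sets are not computable.

## 1 Introduction

Let $L$ be a language over a finite alphabet $\Sigma$. A subset $T\subseteq L$ is a *test set* of $L$ if any two morphisms $g,h:\Sigma^*\to\Delta^*$ that agree on $T$ also agree on $L$. Ehrenfeucht conjectured that every language has a finite test set. Albert and Lawrence [2] and Guba [11] proved this from Hilbert's basis theorem, by an argument that gives no way to find the set. We compute it when $L$ is given by an inside-out macro grammar.

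Small representative subsets underlie many algorithms for string-producing programs. For context-free languages, test sets are computable [1] and have polynomial size [13]. This yields Plandowski's polynomial-time test for morphism equivalence [19] and the synthesis of tree-to-string functions from examples [17]. Luttenberger, Palenta and Seidl [15] proved a result of the same kind for the longest common prefix: derivations of linear height suffice, and three words represent any language. They asked for extensions to more expressive grammars. Morphism equivalence is known to be decidable on HDT0L languages [6, 12] and on the output languages of top-down tree-to-string transducers [21].

Fischer's *macro grammars* [10] give the nonterminals of a context-free grammar parameters. With inside-out (IO) evaluation, they are the nondeterministic recursive call-by-value programs over concatenation. The result of one call can be passed to another call, which may copy it any number of times. The caller therefore imposes a constraint of unbounded degree on that result, and the usual linear algebra does not apply. Polynomial automata do not cover this situation either, as their zeroness problem becomes undecidable when substitution is added [5]. We prove:

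* Finite test sets of IO macro languages are computable (Theorem 3).
* A system of word equations generated by an IO macro grammar has a computable equivalent finite subsystem (Theorem 4).
* At the next level of the IO hierarchy [7, 8], morphism equivalence is undecidable (Theorem 5).

We know of no earlier algorithm for the first two problems. We obtain no complexity bound, and we do not settle the equivalence problem for macro tree transducers.

The idea is to let the copies of a returned word vary independently, which makes the problem linear. In general this changes the answer, as the following example shows.

**Example 1.** The rules
$$S\to F(A),\qquad F(z)\to a\,z\,b\,z\,c,\qquad A\to d\mid eBa,\qquad B\to fB\mid\varepsilon$$
generate $L=\{awbwc\mid w\in d+ef^*a\}$. Consider these morphisms:

| | $a$ | $b$ | $c$ | $d$ | $e$ | $f$ |
|---|---|---|---|---|---|---|
| $g$ | $\varepsilon$ | $\varepsilon$ | $10010$ | $0$ | $0010$ | $1$ |
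| $h$ | $0010$ | $1$ | $\varepsilon$ | $0$ | $\varepsilon$ | $1$ |

They agree on $awbwc$ iff $x=g(w)$ and $y=h(w)$ solve
$$x\,x\,10010=0010\,y\,1\,y .$$
The pairs $(0010\,1^i,\ 1^i\,0010)$ are solutions, and so is $(0,0)$. Hence $g$ and $h$ agree on $L$. They still agree if the two copies of $w$ are different words of $ef^*a$. They disagree if one copy is $d$ and the other is $ea$.

Section 3 bounds the number of stray solutions such as $(0,0)$. Section 4 deduces that they come from a finite set of words that depends on the grammar only. This leads to the algorithm. Section 5 treats systems of equations and the next level of the hierarchy.

## 2 Preliminaries

Since binary encoding is injective, we take $\Delta=\{0,1\}$. Positions in words start at $0$. The factor of $w$ from position $i$ up to but excluding $j$ is $w[i,j)$, and the suffix from $i$ is $w[i..]$. We write $u\sqcap v$ for the longest common prefix. The position of the first mismatch is $\partial(u,v)=|u\sqcap v|$, except that $\partial(u,v)=\infty$ if one word is a prefix of the other.

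Let $\mathbb F$ be the free group on $\Delta$, and let $|\alpha|$ be the exponent sum of $\alpha\in\mathbb F$. We use the following standard facts:

* $\mathbb F$ embeds into $\mathrm{SL}_2(\mathbb Z)$.
* $\mathbb F$ has a linear order invariant under left and right multiplication. In particular, roots are unique.
* Two elements that satisfy a nontrivial relation commute.
* If $p\ne1$ is not a proper power, then its centralizer is $\langle p\rangle$. For such $p$ we call a set $c\langle p\rangle c'$ a *line*.

**Lemma 1** (Fine and Wilf [9]). *A word with periods $i$ and $j$ and length at least $i+j$ has period $\gcd(i,j)$.*

**Lemma 2** (Baumslag [3]). *Let $s\ge1$. If none of $g_1,\dots,g_s\in\mathbb F$ commutes with $p$, then $g_1p^{e_1}\cdots g_sp^{e_s}\neq1$ whenever all $|e_i|$ are large enough.*

**Lemma 3** (Makanin [16]; see [6] for inequations). *Satisfiability of Boolean combinations of word equations over $\Delta^*$ is decidable.*

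A *macro grammar* has nonterminals $F$, each with a list $Z_F=z_1,\dots,z_l$ of parameters, and a start symbol $S$ without parameters. An *expression* is a sequence of letters, parameters and *calls* $G(e_1,\dots,e_l)$ whose arguments are expressions. A rule has the form $F(z_1,\dots,z_l)\to t$ for an expression $t$.

A *derivation tree* for $F$ consists of a rule for $F$ and one derivation tree for each call in its right-hand side. Its word in $(\Sigma\cup Z_F)^*$ is obtained by evaluating the right-hand side from the inside out. The value of a call is the word of its subtree, with the values of the arguments substituted for the parameters. The set of all words for $F$ is $L(F)$, and $L(S)$ is the *IO language* of the grammar.

The *outside-in (OI) language* is obtained from $S$ by rewriting outermost calls. Arguments are then copied unevaluated, so their copies are derived independently.

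A grammar is *proper* if no argument in a rule is the empty expression, and every word of every $L(F)$ is non-empty and contains all parameters of $F$. In a proper grammar, the word of a derivation tree is at least as long as the word of any subtree. The next two lemmas use standard methods and are proved in the appendix.

**Lemma 4.** *From a macro grammar with IO language $L$ one can compute a proper one with IO language $L\setminus\{\varepsilon\}$.*

**Lemma 5.** *One can compute a finite test set of the OI language of a macro grammar.*

## 3 Word equations with separated unknowns

This section concerns equations
$$E:\qquad u_0\,x\,u_1\cdots x\,u_n=v_0\,y\,v_1\cdots y\,v_n$$
with $u_k,v_k\in\Delta^*$. We call $n\ge1$ the *degree* of $E$. A *relation* is a pair $(\alpha,\beta)\in\mathbb F^2$, and $(x,y)$ *satisfies* it if $x\beta=\alpha y$.

**Definition 1.** The *profile* of a solution $(x,y)$ of $E$ is the list of relations $(\alpha_k,\beta_k)_{1\le k\le n}$, where
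$$\alpha_k=(u_0x\cdots xu_{k-1})^{-1}(v_0y\cdots yv_{k-1}),\qquad \beta_k=x^{-1}\alpha_k\,y .$$
The integers $o_k=|\alpha_k|$ are the *offsets* of $E$.

All solutions have the same value of $|y|-|x|$, so the offsets do not depend on the solution. Moreover,
$$\alpha_1=u_0^{-1}v_0,\qquad \alpha_{k+1}=u_k^{-1}\beta_kv_k,\qquad \beta_n=u_nv_n^{-1}.\tag{1}$$
Hence any pair that satisfies all relations in the profile of a solution is itself a solution with that profile.

**Theorem 1.** *There is a non-decreasing function $C$ such that, if $E$ has degree $n$ and infinitely many solutions, then all but at most $C(n)$ solutions have the same profile. If all offsets are equal, then all solutions have the same profile.*

*Proof.* We use induction on $n$. The case $n=1$ follows from (1), so let $n\ge2$.

**Step 1: normalization.** A solution turns both sides into one word. For $0<k<n$, the relative position of $u_k$ and $v_k$ in this word does not depend on the solution.

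Suppose that $u_k$ and $v_k$ overlap or touch. Cutting at a common point splits $E$ into two equations of smaller degree. Every solution of $E$ solves both, and its profile is the concatenation of the two profiles. The induction hypothesis then applies.

Otherwise each $v_k$ lies strictly to the left or strictly to the right of $u_k$. By symmetry let $\delta=|y|-|x|\geq0$. If $v_k$ lies to the right and $k+1<n$, then so does $v_{k+1}$. There are thus two cases.

* $v_{n-1}$ lies to the right. Then the last $\delta$ letters of $y$ lie at a fixed place in $u_n$, so $y=y'w$ for a fixed word $w$ of length $\delta$.
* $v_1$ lies to the left. Then the first $\delta$ letters of $y$ lie at a fixed place in $u_0$, so $y=wy'$.

Passing from $y$ to $y'$ changes profiles by constant factors and shifts all offsets equally. So we may assume $\delta=0$. If the equation still does not split, all $v_k$ lie on the same side, say the right. After cancelling, $u_0=v_n=\varepsilon$. Now $\alpha_k$ and $\beta_k$ are words of length $o_k>0$, and for $k<n$ we have
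$$c_k:=o_k-|u_k|=o_{k+1}-|v_k|>0 .$$

Fix a solution $(X,Y)$ with $|X|\ge\max_k o_k$, and let $(A_k,B_k)_k$ be its profile. Each $A_k$ is a prefix of $X$ and each $B_k$ is a suffix of $Y$. For $k<n$ we have $B_k=u_kX[0,c_k)$.

If all offsets are equal, then all $(A_k,B_k)$ are equal. So $(x,A_1^{-1}xB_1)$ solves $E$ in $\mathbb F$ for every $x$. The map $y\mapsto v_0y\cdots yv_n$ is strictly increasing for an invariant order on $\mathbb F$, hence injective. Therefore every solution has $y=A_1^{-1}xB_1$. This proves the second assertion.

**Step 2: a condition on solutions with another profile.** Let $(x,y)$ be a solution whose profile $(\alpha_k,\beta_k)_k$ differs from that of $(X,Y)$. Discarding at most one solution, we assume $m=|x|>0$.

Let $i$ be the first index with $\beta_i\ne B_i$, and let $j>i$ be the next index with $\beta_j=B_j$. Both $(x,y)$ and $(X,Y)$ solve
$$xu_i\cdots u_{j-1}xB_j=A_iyv_i\cdots v_{j-1}y .$$
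This equation has the normalized form, and there are fewer than $n^2$ such equations. Thus it suffices to count solutions with $\beta_1\neq B_1$ and $\alpha_n\ne A_n$.

Let $t_k=xu_kx\cdots xu_n$, and put
$$a_k=\partial(t_k,A_k),\qquad b_k=\partial(t_k,xB_k),\qquad \ell_k=\partial(xB_k,A_k).$$
All three words have length at least $o_k$. So if the least of these three numbers is below $o_k$, it is attained at least twice. Furthermore,
$$b_k=\begin{cases}m+|u_k|+a_{k+1}&\text{if }k<n\text{ and }a_{k+1}<c_k,\\ \infty&\text{otherwise.}\end{cases}\tag{2}$$
We have $a_1=\infty$. Since $\beta_1\ne B_1$, we also have $b_1<\infty$, and hence $a_2<c_1\le o_1$.

*Claim 1: $m<\min(o_1,o_n)$, the word $x$ is a prefix of $X$, and $y$ is a suffix of $Y$.*

Choose $k$ with $a_k$ minimal. By (2), $b_k>a_k$, so $\ell_k=a_k$. Also $a_k<o_1$, and both $a_1$ and $b_1$ exceed $a_k$. Thus $xB_1$ agrees with $X$ at position $a_k$, whereas $xB_k$ does not. It follows that $m\le a_k<o_1$, so $x$ is a prefix of $A_1$. Reversing all words and exchanging the two sides preserves our assumptions and gives the other half of the claim.

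*Claim 2: $\ell_1=b_1<\infty$.*

By Claim 1, both $x\beta_1=A_1y$ and $xB_1$ end in $y$. They are different words of length $o_1+m$, so $b_1<o_1$. Since $a_1=\infty$, the claim follows.

Now let $i$ be the largest index with $\ell_i=b_i<a_i$. It exists by Claim 2. By (2), $a_{i+1}$ is finite, and whenever $b_j=a_j$ is finite, so is $a_{j+1}$. As $b_n=\infty$, there is a first $k>i$ with $b_k\ne a_k$, and $a_k$ is finite.

If $b_k<a_k$, then $\ell_k=b_k$, contrary to the choice of $i$. Hence $b_k>a_k$ and $\ell_k=a_k$. Summing (2) gives
$$\ell_i=(k-i)m+|u_i\cdots u_{k-1}|+\ell_k .$$
In particular $\ell_k<\ell_i$. So $xB_i$ and $xB_k$ first differ at position $\ell_k$, that is, $\ell_k=m+\partial(B_i,B_k)$. With $B=B_i$ we obtain
$$\partial(B,X[m..])=\lambda(m):=(k-i)\,m+|u_i\cdots u_{k-1}|+\partial(B_i,B_k).\tag{3}$$

**Step 3: counting.** There are fewer than $n^2$ pairs $(i,k)$, and by Claim 1 the number $m$ determines the solution. So fix $(i,k)$, and let $M$ be the set of lengths $m$ that occur with this pair. We must bound $|M|$ in terms of $n$. The function $\lambda$ is strictly increasing, and $\lambda(m)\ge m$.

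*Claim 3: if $m<m'<m''$ lie in $M$, then $\lambda(m)<2(m''-m)$.*

Suppose not. By (3), the word $B[0,\lambda(m))$ occurs in $X$ at positions $m$, $m'$ and $m''$. By Lemma 1 it has period $\gcd(m'-m,m''-m)$. Let $\omega$ be its infinite extension with this period, and put $P=\partial(B,\omega)$ and $Q=\partial(X[m..],\omega)$.

For $r\in\{m,m',m''\}$ we have $\partial(X[r..],\omega)=Q-(r-m)$. By (3), $P$ and $Q$ are not both infinite, and
$$\lambda(r)=\min\bigl(P,\ Q-(r-m)\bigr)$$
unless the two terms are equal. They are equal for at most one $r$. On the other two values $\lambda$ does not increase, a contradiction.

Claim 3 gives $m''>\frac32m$ and $\lambda(m)<2m''$. Hence there is a number $s$, depending only on $n$, with the following property. Any $s$ consecutive elements of $M$, with least element $m_0$ and greatest element $N$, include $n+1$ *middle* elements $m$ such that
$$2nm_0\le m\qquad\text{and}\qquad 4nm+\lambda(m)\le N .$$

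Suppose that $|M|\ge(n+1)s$. Then we can choose these $s$ elements so that none of $|u_1|,\dots,|u_n|$ lies strictly between $m_0$ and $N$. Let $q$ be the least index with $|u_q|\ge N$. It exists because $|u_n|=o_n>N$. Put $\sigma=|u_1\cdots u_{q-1}|\le nm_0$.

Let $m$ be $m_0$ or a middle element. The word $t_1$ of the corresponding solution starts with $X[0,N)$ and contains $u_q$ at position $qm+\sigma$. So $X[qm+\sigma,N)$ is a prefix of $u_q$. It follows that $W=X[qm_0+\sigma,N)$ has period $q(m-m_0)$ for each middle $m$.

These periods are at most $|W|/2$, so by Lemma 1 their greatest common divisor $\pi$ is a period of $W$. As $\pi$ divides each $q(m-m_0)$, the middle elements have at most $q\le n$ residues modulo $\pi$. Thus two of them, $m<m'$, are congruent. Both positions lie inside $W$, so $X[m',N)$ is a prefix of $X[m,N)$. Since $\lambda(m')<N-m'$, equation (3) gives $\lambda(m)=\lambda(m')$, a contradiction. Hence $|M|<(n+1)s$. ∎

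We will apply Theorem 1 along a chain of nested calls. The next lemma keeps exceptions from accumulating along that chain.

**Lemma 6.** *Let $U(x)=u_0x\cdots xu_n$ with $n\ge1$, and let $\Lambda$ be a line. If infinitely many words $x$ satisfy $U(x)\in\Lambda$, then all of them lie on one line.*

*Proof.* The case $n=1$ is clear. Let $n\ge2$ and $\Lambda=c\langle p\rangle c'$ with $p$ cyclically reduced. After inverting $p$ if necessary, infinitely many $U(x)$ equal $cp^ic'$ with $i>0$. For large $i$ the reduced form of this element is $c_1p^{i-e}c_2$, with $c_1,c_2,e$ fixed. In particular $p$ is a word.

The first occurrence of $x$ starts at a fixed position and covers at most half of $U(x)$. So infinitely many $x$ have the form $dp^jd'$ with $d,d'$ fixed. Put $g_0=c^{-1}u_0d$, $g_n=d'u_nc'^{-1}$, and $g_k=d'u_kd$ for $0<k<n$. Comparing lengths gives a constant $e'$ such that, for infinitely many $j$,
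$$g_0\,p^j\,g_1\cdots p^j\,g_n\,p^{-nj-e'}=1 .$$

Read this product cyclically, and merge every $g_k\in\langle p\rangle$ with its neighbours. If two or more $g_k$ remain, the exponents between them tend to $\pm\infty$, because no non-empty proper part of $1,\dots,1,-n$ sums to zero. This contradicts Lemma 2. If exactly one remains, the equation makes it a power of $p$, again a contradiction. So all $g_k$ lie in $\langle p\rangle$.

Now let $x=d\xi d'$ be any word with $U(x)\in\Lambda$. Then $g_0\xi g_1\cdots\xi g_n\in\langle p\rangle$. This is a nontrivial relation between $\xi$ and $p$, so $\xi\in\langle p\rangle$. ∎

## 4 Test sets of macro languages

Fix a proper grammar $\mathcal G$ with IO language $L$. A *valuation* is a pair $\mu=(g,h)$ of morphisms with $g(s)h(s)\ne\varepsilon$ for every symbol $s$. It is *valid* if $g$ and $h$ agree on $L$.

Consider a call in a rule for $F$. Replace it, together with its arguments, by a hole $\square$, and evaluate the remaining calls with arbitrary words of their nonterminals. We call the result a *context* of that call. It is a word over $\Sigma\cup Z_F\cup\{\square\}$, and by properness it contains $\square$.

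Given a valid valuation $\mu$ and a derivation tree for $S$, we attach to every node $\nu$ a valuation $\mu_\nu$ and an equation $E_\nu:U_\nu(x)=V_\nu(y)$.

* The root gets $\mu$ and the equation $x=y$.
* For a child $\nu'$ of $\nu$, the valuation $\mu_{\nu'}$ extends $\mu$. It maps each parameter to the $\mu_\nu$-image of the value of its argument.
* Let $K$ be the context of the call $\nu'$ in the given tree. Let $(U(x),V(y))$ be its $\mu_\nu$-image with $\square\mapsto(x,y)$. Then $E_{\nu'}$ is $U_\nu(U(x))=V_\nu(V(y))$.

If $\nu$ has nonterminal $F$, put $S_\nu=\mu_\nu(L(F))$. Exchanging the subtree at $\nu$ changes neither $\mu_\nu$ nor $E_\nu$. So every pair in $S_\nu$ solves $E_\nu$. If $L(F)$ is infinite, then $S_\nu$ is infinite.

The degree of $E_\nu$ is unbounded, but the number of exceptions in $S_\nu$ is not.

**Lemma 7.** *There is a constant $C_0$, depending only on $\mathcal G$, such that whenever $S_\nu$ is infinite, all but at most $C_0$ of its pairs have the same profile in $E_\nu$.*

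*Proof.* A *gap* of a context is a factor that starts with a hole and ends just before the next hole. For each call in $\mathcal G$, the Parikh vectors of the gaps of all its contexts span a finite-dimensional space. Choose finitely many *reference contexts* whose gaps span this space. Let $n_0\geq1$ bound the number of holes in all reference contexts, and put $C_0=C(n_0)$.

Call a set of pairs *thin* if all but at most $C_0$ of them lie in a product of two lines. We show by induction on depth:
$$\text{if }S_\nu\text{ is infinite, then }S_\nu\text{ is thin or all offsets of }E_\nu\text{ are equal.}\tag{4}$$
This holds at the root. Let $\nu'$ be a child of $\nu$ with $S_{\nu'}$ infinite. Every context of its call induces an injective map $(x,y)\mapsto(U(x),V(y))$ from $S_{\nu'}$ to $S_\nu$. So $S_\nu$ is infinite too. As $|y|-|x|$ is constant on $S_{\nu'}$, both coordinates take infinitely many values. If $S_\nu$ is thin, Lemma 6 therefore shows that $S_{\nu'}$ is thin.

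It remains to treat the case where $E_\nu$ has equal offsets and $E_{\nu'}$ does not. Give each symbol the weight $|h(s)|-|g(s)|$ under $\mu_\nu$, and give the hole the weight $|y|-|x|$. Some gap of the actual context has non-zero weight. By linearity, so does some gap of a reference context. Let $(\tilde U(x),\tilde V(y))$ be the image of that reference context.

By Theorem 1, all pairs in $S_\nu$ have the same profile. Let $(\alpha,\beta)$ be a relation in it. Then all pairs in $S_{\nu'}$ solve
$$\tilde U(x)\,\beta=\alpha\,\tilde V(y).$$
Each of $\alpha,\beta$ is a word or the inverse of a word. After moving inverses to the other side, this is an equation of degree at most $n_0$ whose offsets are not all equal.

By Theorem 1, all but $C_0$ of its solutions satisfy two fixed relations $(\alpha',\beta')$ and $(\alpha'',\beta'')$ with $|\alpha'|\ne|\alpha''|$. Eliminating $y$ gives
$$x\,\beta'\beta''^{-1}x^{-1}=\alpha'\alpha''^{-1}\ne1 .$$
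So these $x$ lie in a coset of a centralizer, which is a line. The words $y=\alpha'^{-1}x\beta'$ lie on a line as well. This proves (4).

If $E_\nu$ has equal offsets, the lemma follows from Theorem 1. Otherwise let $S'\subseteq S_\nu$ be the part inside the product of the two lines. Let $(\alpha,\beta)$ belong to the profile shared by almost all solutions of $E_\nu$, and let $(x_0,y_0)\in S'$ satisfy it.

Both lines contain infinitely many words, so their generators have non-zero exponent sum. As $|y|-|x|$ is constant on $S'$, there are $P,Q\in\mathbb F$ such that every pair in $S'$ has the form $(P^tx_0,Q^ty_0)$ with $t\in\mathbb Z$. Some pair with $t\ne0$ satisfies the relation, which gives $\alpha^{-1}P^t\alpha=Q^t$. By uniqueness of roots, $\alpha^{-1}P\alpha=Q$. Hence all of $S'$ satisfies the relation. ∎

The exceptional pairs depend on the valuation and on the node. The words that produce them nevertheless form a finite set.

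**Lemma 8.** *Let $H$ be any language and $c\in\mathbb N$. Only finitely many $w\in H$ admit a valuation $\mu$ and a relation that is violated by $\mu(w)$ and by at most $c$ elements of $\mu(H)$ in total.*

*Proof.* Suppose there are infinitely many such words $w_1,w_2,\dots$, with witnesses $(\mu_i,r_i)$. By Dickson's lemma we may assume that their Parikh vectors increase strictly. Every valuation then maps them to distinct pairs. So for each $i$, at most $c$ of the pairs $\mu_i(w_j)$ violate $r_i$. By Ramsey's theorem we can pass to a subsequence in which $\mu_i(w_j)$ satisfies $r_i$ for all $j<i$.

Embed $\mathbb F$ into $\mathrm{SL}_2(\mathbb Z)$. The condition $g(w_j)\beta=\alpha h(w_j)$ becomes a polynomial system in the entries of $\alpha$, $\beta$ and the images of the letters. The $i$-th witness solves the first $i-1$ systems but not the $i$-th. This contradicts Hilbert's basis theorem. ∎

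For $k\in\mathbb N$, call a word *short* if its length is at most $k$, and *long* otherwise. We define a grammar $\mathcal G_k$ as follows. In each rule of $\mathcal G$, and in all possible ways, replace some calls by short words of their nonterminals, substituting the argument expressions for the parameters. Keep the resulting rule if

* its right-hand side contains a call or is a long word, and
* every nonterminal that it still calls has a long word.

By properness, short words are derived from short words only, so they can be listed. The usual productivity test then finds the nonterminals with long words. Thus $\mathcal G_k$ is computable. Let $L_k$ be its OI language. It contains every long word of $L$, because we may derive all copies of a call alike.

**Theorem 2.** *There is a $k$ such that every valid valuation agrees on $L_k$.*

*Proof.* Choose $k$ so that two kinds of words are short: all words of the finite sets $L(F)$, and all words given by Lemma 8 for the sets $L(F)$ and $c=C_0$. Let $(g,h)$ be valid. By Lemma 7, at every node $\nu$ of every derivation tree,
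$$\text{the }\mu_\nu\text{-images of all long words have the same profile in }E_\nu .\tag{5}$$

We record copies by labels. A *form* is an expression with labelled calls, obtained from $S$ by steps of the following kind. Choose a label and a rule of $\mathcal G_k$ for its nonterminal, and rewrite all calls with this label by that rule. Calls inside arguments keep their labels. New calls get fresh labels, and two of them get the same label iff they stem from the same call in the underlying rule of $\mathcal G$.

Calls with equal labels are identical expressions, so they are never nested in one another. An *instance* of a form assigns to each label a long word of its nonterminal. Every form has an instance. Each instance extends the steps taken so far to a derivation tree of $\mathcal G$, in which the labels are nodes.

Cut a form at a point outside all calls. In an instance, the part before the cut evaluates to a word $w'$. We claim that the *overhang* $g(w')^{-1}h(w')$ does not depend on the instance.

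It suffices to change the word of one label, say that of the node $\nu$. Replace its calls by holes and evaluate the rest of the form. The images of the result are $U_\nu$ and $V_\nu$, and the cut lies outside the holes. So the overhang is determined by the profile in $E_\nu$, and the claim follows from (5).

Now let $c$ be a letter or a call that occurs in a form outside all other calls. Let $\alpha$ and $\beta$ be the overhangs before and after it. We show that
$$g(w)\beta=\alpha h(w)$$
for every word $w$ derived from $c$ outside-in in $\mathcal G_k$. We use induction on the length of the derivation. For a letter this is the definition of the overhangs.

Otherwise apply the first rule of the derivation to the label of $c$. In the new form, $c$ is replaced by a sequence $c_1\cdots c_r$ of letters and calls. Any instance of the new form induces an instance of the old one, since the right-hand side evaluates to a long word. So the overhangs $\gamma_0,\dots,\gamma_r$ around $c_1,\dots,c_r$ satisfy $\gamma_0=\alpha$ and $\gamma_r=\beta$.

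Write $w=w_1\cdots w_r$ with $w_j$ derived from $c_j$. By induction, $g(w_j)\gamma_j=\gamma_{j-1}h(w_j)$ for all $j$, and these equations combine to the required one. For the form $S$, both overhangs are $1$, which proves the theorem. ∎

The proof does not compute $k$, and the algorithm does not need to know it.

**Theorem 3.** *A finite test set of the IO language of a given macro grammar can be computed. In particular, it is decidable whether two morphisms agree on this language.*

*Proof.* First let the grammar be proper, and consider valuations only. For each $k$, let $D_k$ consist of the short words of $L$ and a finite test set of $L_k$. By Lemma 5, $D_k$ is computable. A valuation that agrees on $D_k$ agrees on $L$.

Enumerate all pairs $(k,T)$ with $T\subseteq L$ finite. For each pair, use Lemma 3 to decide whether every valuation that agrees on $T$ also agrees on $D_k$. Stop at the first success and return $T$. Then every valuation that agrees on $T$ agrees on $L$. The search terminates: take $k$ from Theorem 2, and for $T$ a finite test set of $L$, which exists by [2, 11].

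In general, consider each $\Sigma'\subseteq\Sigma$. Erase the letters outside $\Sigma'$ from the grammar, apply Lemma 4, and run the search. Choose a preimage in $L$ for each word returned. The union over all $\Sigma'$ is a test set, because a pair $(g,h)$ is covered by $\Sigma'=\{a\mid g(a)h(a)\ne\varepsilon\}$. ∎

## 5 Systems of equations and higher levels

Ehrenfeucht's compactness theorem has a second form: every system of word equations in finitely many unknowns is equivalent to a finite subsystem. We read $u\#v\in\Sigma^*\#\Sigma^*$ as the equation $u=v$ in the unknowns $\Sigma$.

Here a copied result gives an equation in one unknown, so two known theorems replace Theorem 1. A finite solution set of such an equation has at most three elements (Nowotka and Saarela [18]). An infinite solution set of a nontrivial one has the form $(pq)^*p$ with $pq$ primitive (Laine and Plandowski [14]). The latter set equals $\{x\mid pqx=xqp\}$. Indeed, we may take $q\ne\varepsilon$: an equation solved by all positive powers of $p$ is solved by $\varepsilon$, since the Zariski closure of these powers in $\mathrm{SL}_2$ is a group.

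**Theorem 4.** *If $L\subseteq\Sigma^*\#\Sigma^*$ is the IO language of a given macro grammar, then an equivalent finite subsystem of $L$ can be computed.*

*Proof.* Let $\Gamma=\Delta\cup\{\#\}$. For $K\in(\Gamma\cup\{\square\})^*$, let $R_K$ be the set of $r\in\Gamma^*$ such that filling all holes of $K$ with $r$ gives a word $u\#u$ with $u\in\Delta^*$. By the facts above, $R_K$ has one of five *shapes*:

* $\Gamma^*$;
* $\Delta^*$;
* a set of at most three words over $\Delta$;
* $\{x\in\Delta^*\mid sx=xt\}$ for some $s,t\in\Delta^*$;
* $\{u\#v\mid u,v\in\Delta^*,\ su=vt\}$ for some $s,t\in\Delta^*$.

Let $T_j(F)$ be the set of words with a derivation tree of height at most $j$. Call $j$ *sufficient* if
$$\varphi(T_j(F))\subseteq R\quad\text{implies}\quad\varphi(T_{j+1}(F))\subseteq R .$$
This is required for all $F$, all sets $R$ of these shapes, and all morphisms $\varphi$ that fix $\#$, map $\Sigma$ into $\Delta^*$, and map parameters into $\Gamma^*$.

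Fix a shape, and fix for each parameter whether its image contains $\#$ zero times, once, or more often. Then $\varphi(w)\in R$ is a positive Boolean combination of word equations in a fixed finite set of unknowns. By Lemma 3, sufficiency is decidable. In $\mathrm{SL}_2$ these conditions define algebraic sets, so by Hilbert's basis theorem all large $j$ are sufficient.

Let $j$ be sufficient, and suppose that a substitution violates some equation of $L$. Among the derivation trees of violated equations, choose one with the fewest nodes of height greater than $j$. If there is such a node, take one of height $j+1$. Its value lies outside the set $R_K$ determined by the rest of the tree. By sufficiency, it can be replaced by a subtree of height at most $j$ whose value also lies outside $R_K$. This contradicts the choice of the tree. Hence $T_j(S)$ is equivalent to $L$. ∎

In the IO hierarchy [7, 8], context-free grammars are followed by macro grammars. At the next level, the arguments and results of nonterminals are themselves words with parameters, used as functions.

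**Theorem 5.** *For grammars at this next level, it is undecidable whether every generated word has equally many $a$'s and $b$'s. Hence morphism equivalence is undecidable for them, and finite test sets are not computable.*

The reduction combines two known devices: recording guards in a product [4], and replaying a run backwards to verify zero tests [20]. Xiao and Sun [22] use a related product to prove that equivalence of deterministic higher-order recursion schemes is undecidable.

*Proof.* Let a word $f$ in the parameters $z_1,\dots,z_6$ represent its Parikh vector $(n_1,\dots,n_6)$. Substituting $z$ for $z_i$ and $\varepsilon$ for the other parameters gives $z^{n_i}$. Concatenation adds such exponents and composition multiplies them. Representing integers as differences, we can thus realize any map $\mathbb Z^3\to\mathbb Z^3$ given by integer polynomials with a fixed expression in $f$.

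Take a two-counter machine, given as a graph with edges labelled $\mathrm{inc}_i$, $\mathrm{dec}_i$ and $\mathrm{zero}_i$. We may assume that every path to its final state ends with zero tests of both counters. It is undecidable whether some path from the initial to the final state is a legal run from $(0,0)$. Let the labels act on $(c_1,c_2,v)\in\mathbb Z^3$ by
$$\mathrm{inc}_i:\ c_i\mapsto c_i+1,\qquad \mathrm{dec}_i:\ (c_i,v)\mapsto(c_i-1,\ vc_i),\qquad \mathrm{zero}_i:\ c_i\mapsto0 .$$

Let $M_e$ be the expression for the label $e$. Let $\bar e$ be $e$ with $\mathrm{inc}$ and $\mathrm{dec}$ exchanged. For each edge from $q$ to $q'$ with label $e$, take the rule
$$A_q(f)\to M_{\bar e}\bigl(A_{q'}(M_e(f))\bigr).$$
For the final state, take $A_q(f)\to f$. The start rule calls the initial state on a word representing $(0,0,1)$. In the result, it substitutes $a$ and $b$ for the two parameters that represent $v$, and erases the other four.

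A derivation chooses a path $e_1\cdots e_n$ and applies $e_1,\dots,e_n,\bar e_n,\dots,\bar e_1$. Its word has unequal numbers of $a$'s and $b$'s iff $v\ne0$ at the end. This holds iff no counter is ever decremented at zero, which is the case for a legal run.

Conversely, suppose that $v\ne0$, so that the counters stay non-negative. Fix a counter and cut the path at its zero tests. Each segment that ends in such a test is entered with value $0$ in both passes. Its net effect is therefore both non-negative and non-positive. So all zero tests succeed, and the path is a legal run.

Finally, the two morphisms that count $a$'s and $b$'s agree on the language iff there is no legal run. ∎

## 6 Conclusion

Ehrenfeucht's compactness theorem is effective, in both of its forms, for inside-out macro grammars. For test sets this is the last level of the IO hierarchy at which it is effective. The positive result comes from a bound on the stray solutions of word equations with separated unknowns, which lets copied results be treated as independent ones.

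Our algorithm is an unbounded search, and its complexity remains open. It also remains open whether the result extends to nonterminals that return several words, and whether equivalence of macro tree transducers is decidable.

## 7 Appendix

### 7.1 Proof of Lemma 4

This is a variant of Fischer's argument-preserving normal form [10]. Let the *content* of a word be the set of symbols that occur in it. The content of the value of an expression depends only on the contents of the words chosen for its calls. So the contents that occur in each $L(F)$ can be computed by a finite iteration.

The new nonterminals are triples $(F,A,J)$. Here $A$ is a content occurring in $L(F)$, $J\subseteq A\cap Z_F$, and $(A\cap\Sigma)\cup J\ne\emptyset$. The triple has the parameters $J$. It is to generate the words of $L(F)$ with content $A$, with all parameters outside $J$ erased.

To obtain its rules, take a rule for $F$. Assign a possible content $A_c$ to each call $c$ so that the right-hand side gets content $A$, and erase the parameters outside $J$. This determines which subexpressions evaluate to $\varepsilon$. Delete the calls that do. Replace each other call $c=G(e_1,\dots,e_l)$ by a call of $(G,A_c,J_c)$. Here $J_c$ consists of those $z_i\in A_c$ for which $e_i$ does not evaluate to $\varepsilon$, and only these arguments are kept.

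Induction on derivation trees shows that each triple generates the intended set, so the grammar is proper. A new start symbol calls the triples $(S,A,\emptyset)$. ∎

### 7.2 Proof of Lemma 5

We follow the Hilbert method of [12, 21]. Let $O_0(F)=\emptyset$. Obtain $O_{j+1}(F)$ by evaluating the rules for $F$ with the sets $O_j(G)$, substituting languages for parameters so that each occurrence is replaced independently. These finite sets increase with $j$, and $\bigcup_jO_j(S)$ is the OI language [8].

Let $W$ assign to each letter and parameter a linear space of complex $5\times5$ matrices. For a language $O$, let $W(O)$ be the span of all products $M_1\cdots M_r$ with $s_1\cdots s_r\in O$ and $M_i\in W(s_i)$. Substituting a language $O'$ for $z_i$ has the same effect as assigning $W(O')$ to $z_i$. So if
$$W(O_{j+1}(F))=W(O_j(F))\quad\text{for all }F\text{ and all }W,\tag{6}$$
then (6) also holds for all larger $j$.

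Describe each $W(s)$ by 25 spanning matrices. The pairs consisting of such a description and a linear form that vanishes on $W(O_j(F))$ form an algebraic set defined over $\mathbb Q$. These sets decrease with $j$, and (6) says that consecutive ones coincide. This eventually happens by Hilbert's basis theorem, and it can be tested with Gröbner bases.

Let $j$ satisfy (6), and view $g$ and $h$ as morphisms into $\mathrm{SL}_2(\mathbb Z)$. Let $\rho(w)$ be the linear map
$$(M,t)\mapsto\bigl(g(w)\,M\,h(w)^{-1},\ t\bigr)$$
on $\mathbb C^{2\times2}\oplus\mathbb C$. Then $\rho$ is a morphism into $5\times5$ matrices. The equality $g(w)=h(w)$ holds iff $\rho(w)$ maps $(I,1)$ to a multiple of itself, which is a linear condition on $\rho(w)$. Taking $W(a)=\mathbb C\rho(a)$ shows that $O_j(S)$ is a test set. ∎

## References

1. J. Albert, K. Culik II, J. Karhumäki. Test sets for context free languages and algebraic systems of equations over a free monoid. *Inform. Control* 52, 1982.
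2. M. H. Albert, J. Lawrence. A proof of Ehrenfeucht's conjecture. *Theoret. Comput. Sci.* 41, 1985.
3. G. Baumslag. On generalised free products. *Math. Z.* 78, 1962.
4. M. Benedikt, T. Duff, A. Sharad, J. Worrell. Polynomial automata: zeroness and applications. *LICS*, 2017.
5. A. Boiret, R. Piórkowski, J. Schmude. Reducing transducer equivalence to register automata problems solved by "Hilbert method". *FSTTCS*, 2018.
6. K. Culik II, J. Karhumäki. Systems of equations over a free monoid and Ehrenfeucht's conjecture. *Discrete Math.* 43, 1983.
7. W. Damm. The IO- and OI-hierarchies. *Theoret. Comput. Sci.* 20, 1982.
8. J. Engelfriet, E. M. Schmidt. IO and OI, parts I and II. *J. Comput. System Sci.* 15, 1977, and 16, 1978.
9. N. J. Fine, H. S. Wilf. Uniqueness theorems for periodic functions. *Proc. Amer. Math. Soc.* 16, 1965.
10. M. J. Fischer. *Grammars with macro-like productions.* PhD thesis, Harvard University, 1968.
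11. V. S. Guba. Equivalence of infinite systems of equations in free groups and semigroups to finite subsystems. *Mat. Zametki* 40, 1986.
12. J. Honkala. A short solution for the HDT0L sequence equivalence problem. *Theoret. Comput. Sci.* 244, 2000.
13. J. Karhumäki, W. Plandowski, W. Rytter. Polynomial size test sets for context-free languages. *J. Comput. System Sci.* 50, 1995.
14. M. Laine, W. Plandowski. Word equations with one unknown. *Internat. J. Found. Comput. Sci.* 22, 2011.
15. M. Luttenberger, R. Palenta, H. Seidl. Computing the longest common prefix of a context-free language in polynomial time. *STACS*, 2018.
16. G. S. Makanin. The problem of solvability of equations in a free semigroup. *Mat. Sb.* 103, 1977.
17. M. Mayer, J. Hamza, V. Kuncak. Polynomial-time proactive synthesis of tree-to-string functions from examples. arXiv:1701.04288.
18. D. Nowotka, A. Saarela. An optimal bound on the solution sets of one-variable word equations and its consequences. *ICALP*, 2018.
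19. W. Plandowski. Testing equivalence of morphisms on context-free languages. *ESA*, 1994.
20. S. Schmitz, G. Zetzsche. Coverability is undecidable in one-dimensional pushdown vector addition systems with resets. *Reachability Problems*, 2019.
21. H. Seidl, S. Maneth, G. Kemper. Equivalence of deterministic top-down tree-to-string transducers is decidable. *J. ACM* 65, 2018.
22. M. Xiao, Y. Sun. Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678.
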